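\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=21cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\hs}{\mathbb{S}^{N-1}_+}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bh}{\boldsymbol h}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\NT}{NT}

\begin{document}

\title{\bf Boundary singularities for weak solutions of the Lane--Emden equation on arbitrary closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
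\maketitle

\begin{abstract}
We determine where positive very weak solutions of $\Delta u+u^p=0$ with zero Dirichlet data can blow up on the boundary of a smooth bounded domain of $\R^N$. For $\frac{N+1}{N-1}\le p<\frac{N+2}{N-2}$, every nonempty closed subset $K$ of the boundary is the singular set of a solution. The solution can be required to tend to infinity nontangentially at each point of a given set $E\subset K$ if and only if $E$ is covered by countably many compact sets of surface measure zero. In particular, the finite set in the theorem of Song and Zou can be replaced by any compact null set, for instance a submanifold. The same characterization holds for all critical and supercritical exponents when $K$ satisfies a thickness condition.

\medskip
\noindent{\bf Keywords:} Boundary singular set; Nontangential blow-up; Very weak solution; Lane--Emden equation

\noindent{\bf Mathematics Subject Classification:} 35J61, 35B44, 31B25
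\end{abstract}

\section{Introduction}

Throughout, $\Omega$ is a smooth bounded domain of $\R^N$, $N\ge2$, $d(x)=\dist(x,\pO)$, and $\sigma$ is the surface measure of $\pO$. For $p>1$, consider the problem
\begin{equation}\label{main}
-\Delta u=u^p\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\pO.
\end{equation}
As in \cite{DMP}, a positive $u\in C^2(\Omega)$ is a \emph{very weak solution} if $u,\,du^p\in L^1(\Omega)$ and
\[
\int_\Omega(u\Delta v+u^pv)\,dx=0\quad\text{whenever } v\in C^2(\overline\Omega),\ v|_{\pO}=0 .
\]
We write
\[
p_c=\frac{N+1}{N-1},\quad p_s=\frac{N+2}{N-2}\ \ (p_s=\infty\text{ if }N=2),\quad \alpha=\frac2{p-1},\quad \gamma=N-1-\alpha .
\]
For $p<p_c$ all very weak solutions are classical \cite{BT,QS}, so we assume $p\ge p_c$, that is, $\gamma\ge0$.

\begin{definition}
The singular set $\Sing(u)$ consists of the points $y\in\pO$ near which $u$ is unbounded. The blow-up set $\NT(u)$ consists of the points $y\in\pO$ such that $u(x)\to+\infty$ as $x\to y$ in every cone with vertex $y$ and angle less than $\pi/2$ about the inner normal.
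\end{definition}

A very weak solution belongs to $C^2(\overline\Omega\setminus\Sing(u))$, see Subsection~\ref{subgreen}. Song and Zou \cite[Theorem 1.3]{SZ} recently proved the following conjecture of del Pino, Musso and Pacard.

\begin{theorem}[\cite{SZ}]\label{thmSZ}
If $p\in[p_c,p_s)$ and $K\subset\pO$ is finite and nonempty, then \eqref{main} has very weak solutions with $\Sing(u)=\NT(u)=K$.
\end{theorem}

This was shown in \cite{DMP} for $p$ close to $p_c$, and by Ao, Katayama and Wei \cite{AKW} for $N\ge3$ outside a locally finite set of exponents. Here we remove the finiteness assumption, find the exact condition that replaces it, and go beyond the Sobolev exponent. For the last purpose we need one more notion.

\begin{definition}\label{defthick}
A closed set $K\subset\pO$ is \emph{$\gamma$-thick} if there is $C$ such that, for all $y\in K$ and $0<R\le1$, some compact set $A\subset K\cap\overline B(y,R)$ with finite Hausdorff measure $\mathcal H^\gamma(A)$ carries a probability measure $\nu$ satisfying $\nu(B(x,t))\le C(t/R)^\gamma$ for all $x$ and $t$.
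\end{definition}

Every closed set is $0$-thick: take $\nu=\delta_y$. A compact $C^1$ submanifold of dimension $k\ge\gamma$, with or without boundary, is $\gamma$-thick. Indeed, its intersection with $\overline B(y,R)$ contains a uniformly bi-Lipschitz image of a $k$-cube of side $cR$, and one uses the natural measure on a self-similar Cantor set of dimension $\gamma$ in this cube (the whole cube if $\gamma=k$). In particular, $\pO$ is $\gamma$-thick for every $p$. Our main result is the following.

\begin{theorem}\label{thmmain}
Let $p\ge p_c$, let $K\subset\pO$ be closed and nonempty, and let $E\subset K$. If $p\ge p_s$, assume that $K$ is $\gamma$-thick. Then the following are equivalent:
\begin{itemize}
\item[(a)] problem \eqref{main} has a very weak solution with $\Sing(u)=K$ and $E\subset\NT(u)$;
\item[(b)] $E$ is contained in a countable union of compact sets of $\sigma$-measure zero.
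\end{itemize}
When they hold, there are infinitely many such solutions.
\end{theorem}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] Let $p\in[p_c,p_s)$ and let $K\subset\pO$ be compact and nonempty. A very weak solution with $\Sing(u)=\NT(u)=K$ exists if and only if $\sigma(K)=0$.
\item[(ii)] If $K\subset\pO$ is a compact $C^1$ submanifold of dimension $k\le N-2$, such a solution exists for all $p\in[p_c,p_s)\cup[p_c,\frac{N-k+1}{N-k-1}]$.
\item[(iii)] For every $p\in[p_c,\infty)$ there are very weak solutions with $\Sing(u)=\pO$.
\end{itemize}
\end{corollary}

Some hypothesis on $K$ is needed for each $p\ge p_s$, because in a convex domain a single point is then not a singular set (Appendix~\ref{appB}). Thus the range of exponents in (i) is optimal.

For $p_c<p<p_s$, we obtain Theorem~\ref{thmmain} by gluing infinitely many point singularities of \emph{prescribed} relative strength. We call a nonzero finite measure $\mu=\sum_j\mu_j\delta_{y_j}$, with $\mu_j>0$ and distinct $y_j\in\pO$, \emph{$s$-sparse} if for some constant $C_\mu$ and all finite sets $J$ of indices
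\begin{equation}\label{sparse}
\sum_{j\in J}\mu_j-\max_{j\in J}\mu_j\le C_\mu\big(\diam\{y_j:j\in J\}\big)^s .
\end{equation}

\begin{proposition}\label{propglue}
Let $p\in(p_c,p_s)$ and let $\mu$ be $s$-sparse for some $s\in(\gamma,N-1)$. For every small $\lambda>0$ there is a very weak solution of \eqref{main} such that, with constants independent of $\lambda$,
\begin{equation}\label{twosided}
u(x)\asymp d(x)\sum_j\min\big\{|x-y_j|^{-\alpha-1},\ \lambda\mu_j|x-y_j|^{-N}\big\}\qquad\text{in }\Omega.
\end{equation}
\end{proposition}

Section~\ref{secprelim} proves that (b) is necessary and distributes on $K$ a mass whose density is infinite at each point of $E$. Proposition~\ref{propglue} is proved in Section~\ref{secsub}. From \cite{SZ} we take the degree of the half-space problem (Theorem~\ref{thmdeg} below), together with the idea of using it in an inner-outer system in place of non-degeneracy. The constants in \cite{SZ} depend on the points. The new ingredients are a pointwise interaction estimate and a persistence lemma (Appendix~\ref{appA}), both uniform in the number and position of the points. Section~\ref{secthick} treats thick sets, and so also the endpoint $p=p_c$, by an independent method. There we write $u$ as a superposition of Poisson kernels of $\Delta+V$, each normalized at its own scale, and solve $V=u^{p-1}$.

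Infinite singular sets were previously obtained in the following cases. Let $n=N-k$. Smooth $k$-dimensional submanifolds are treated in \cite[Theorem 1.2]{DMP} for $p$ equal to or slightly above $\frac{n+1}{n-1}$. For $n\ge3$, \cite{AKW} extends this to an initial interval of stability and slightly beyond; on the rest of $(\frac{n+1}{n-1},\frac{n+2}{n-2})$ the result there is conditional on a non-degeneracy hypothesis. Closed sets appear in \cite[Theorem 1.3]{DMP}, again for $p$ near $\frac{n+1}{n-1}$, with blow-up only on a dense countable union of points or submanifolds. To our knowledge, Corollary~\ref{cor}(i) is therefore new even for $p=p_c$. We do not claim that our solutions have, along a submanifold, the $n$-dimensional profile found in \cite{DMP,AKW}. We also obtain no existence result for submanifolds when both $p\ge p_s$ and $p>\frac{n+1}{n-1}$.

\section{Green potentials and the distribution of mass}\label{secprelim}

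All statements are invariant under dilation, so we assume $\diam\Omega<1$. A \emph{dyadic} number is one of $1,\frac12,\frac14,\dots$

\subsection{Green potentials and the necessary condition}\label{subgreen}

The Green function $G$ and the Poisson kernel $P$ of $\Omega$ satisfy $P(x,y)\asymp d(x)|x-y|^{-N}$ and
\begin{equation}\label{green}
\frac{c\,d(x)d(z)}{(|x-z|+d(x)+d(z))^N}\le G(x,z)\le C\min\Big\{\frac{d(x)}{|x-z|^{N-1}},\frac{d(x)d(z)}{|x-z|^N}\Big\},
\end{equation}
see \cite{Z,CZ}. We denote the corresponding integral operators by $G[\cdot]$ and $P[\cdot]$, and use the following classical facts \cite[Chapter 1]{MV}. The operator $G$ is bounded from $L^1(\Omega;d\,dx)$ to $L^1(\Omega)$. A positive $u\in C^2(\Omega)$ is a very weak solution exactly when $u=G[u^p]$. If $v\ge0$ and $-\Delta v=f\ge0$, then $df\in L^1(\Omega)$ and $v=G[f]+P[\omega]$ for a finite measure $\omega\ge0$ on $\pO$.

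If $u=G[u^p]$ is bounded near $y\in\pO$, then near $y$ it is the sum of the potential of a bounded function and of a harmonic function which is $O(d)$. By elliptic regularity, $u$ is $C^2$ up to the boundary near $y$ and vanishes on $\pO$ there.

Let $\psi=G[1]$, so that $\psi\asymp d$ and $|\nabla\psi|\ge c$ near $\pO$. Since $-\Delta\psi^{1/2}=\frac12\psi^{-1/2}+\frac14\psi^{-3/2}|\nabla\psi|^2$, we have the first of the two estimates
\begin{equation}\label{hardy}
G[d^{-3/2}]\le Cd^{1/2},\qquad \int_{\Omega\cap B(y,t)}d^{-b}\,dx\le C_bt^{N-b}\quad(y\in\pO,\ 0\le b<1).
\end{equation}
The second follows by flattening the boundary. The next lemma is a variant of Littlewood's theorem on boundary limits of Green potentials.

\begin{lemma}\label{lemnec}
For any very weak solution $u$, the set $\NT(u)$ is covered by countably many compact $\sigma$-null sets.
\end{lemma}

\begin{proof}
For small $t>0$, the test function $v=t(1-e^{-\psi/t})$ satisfies $0\le v\le\min\{\psi,t\}$ and $-\Delta v=e^{-\psi/t}(1+|\nabla\psi|^2/t)\ge ct^{-1}\mathbf 1_{\{d<t\}}$. By dominated convergence,
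\[
\frac1t\int_{\{d<t\}}u\,dx\le C\int_\Omega u^p\min\{\psi,t\}\,dx\to0\quad\text{as }t\to0 .
\]
Let $\mathbf n$ be the inner normal. For large integers $l$, the sets
\[
E_l=\{y\in\pO: u(y+t\mathbf n(y))\ge1\text{ for all }0<t<1/l\}
\]
are compact and cover $\NT(u)$. Since $\sigma(E_l)\le Ct^{-1}\int_{\{d<t\}}u$ for $t<1/l$, they are null.
\end{proof}

\subsection{Masses with infinite density}

Let $K\subset\pO$ be closed and nonempty. For dyadic $R$, choose maximal subsets $Y_R\subset K$ with mutual distances at least $R$, in such a way that $Y_R\subset Y_{R/2}$. A \emph{cell} is a pair $Q=(y_Q,R_Q)$ with $R_Q$ dyadic and $y_Q\in Y_{R_Q}$. There are finitely many cells of each radius.

\begin{lemma}\label{lemmass}
Let $E\subset K$ be nonempty and satisfy (b). There are Borel functions $f_Q\ge0$ on $\pO$, vanishing outside $B(y_Q,3R_Q)$, such that $f=\sum_Qf_Q\in L^q(\pO)$ for all $1\le q<\infty$ and the masses $m_Q=\int f_Q\,d\sigma$ satisfy
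\begin{equation}\label{density}
D(y,t):=t^{1-N}\sum_{R_Q\le t,\ |y_Q-y|\le t}m_Q\to\infty\quad\text{as }t\to0,\text{ for every }y\in E .
\end{equation}
Moreover, $\mu=\sum_Qm_Q\delta_{y_Q}$ is $s$-sparse for every $s\in(0,N-1)$.
\end{lemma}

\begin{proof}
Let $E_1\subset E_2\subset\dots\subset K$ be nonempty compact null sets covering $E$. Choose $t_l>0$ such that $O_l=\{z\in\pO:0<\dist(z,E_l)<t_l\}$ has measure at most $2^{-l}$. For $z\in O_l$, let $R$ be dyadic with $R\le\dist(z,E_l)<2R$. Let $y$ be the first point of $Y_R$, in a fixed order, with $|z-y|<3R$, and put $Q_l(z)=(y,R)$. Define
\[
f_Q(z)=\#\{l: z\in O_l,\ Q_l(z)=Q\}.
\]
Then $f=\sum_l\mathbf 1_{O_l}$ and $\|f\|_{L^q}\le\sum_l2^{-l/q}$.

If $y\in E_l$ and $t<t_l$, then almost every $z\in\pO\cap B(y,t/4)$ lies in $O_l$, and $Q_l(z)$ occurs in the sum \eqref{density}. Hence, for small $t$, $D(y,t)\ge c\,\#\{l:y\in E_l,\ t<t_l\}$. This proves \eqref{density}.

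Consider a finite set of atoms of $\mu$ with diameter $r>0$, and let $R$ be the smallest dyadic number larger than $r$. At most one of these atoms lies in $Y_R$. The others are centres only of cells with $R_Q\le r$. So their total mass is at most the integral of $f$ over a ball of radius $4r$, which is at most $C_sr^s$ by H\"older's inequality.
\end{proof}

\section{The subcritical case: proof of Proposition \ref{propglue}}\label{secsub}

In this section $p\in(p_c,p_s)$. We put $m_j=\lambda\mu_j=\rho_j^\gamma$, with $\lambda$ so small that $\lambda C_\mu\le1$ and $\lambda\mu(\pO)\le1$. Until the last step we keep only the first $k$ atoms. \emph{No constant will depend on $j$, $k$ or $\lambda$.} With $\beta\in(0,1)$ fixed in Lemma~\ref{leminter}, set
\[
r_j=|x-y_j|,\quad U_j=\min\{r_j^{-\alpha},m_jr_j^{1-N}\},\quad S_j=r_j^{\beta-2}U_j,\quad U=\sum_{j\le k}U_j,\quad S=\sum_{j\le k}S_j .
\]

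\subsection{The interaction estimate}

\begin{lemma}\label{leminter}
There is $\beta=\beta(N,p,s)\in(0,1)$ such that, for every $\epsilon>0$ and all $\lambda\le\lambda_0(\epsilon)$,
\[
I:=U^{p-1}\big(U-\max_jU_j\big)\le\epsilon S\quad\text{in }\Omega .
\]
\end{lemma}

\begin{proof}
Let $\kappa=(s-\gamma)/(s+N-1+\alpha)\in(0,1)$. Take $0<\beta<\alpha\kappa$ so small that $\kappa':=(1+\kappa)(2-\beta)-2>0$. Fix $x$ and write $U(x)=\ell^{-\alpha}$, so that $U^{p-1}=\ell^{-2}$. For any $R>0$, the sum $U_{\le R}$ of the $U_j$ with $r_j\le R$ satisfies
\begin{equation}\label{near}
U^{p-1}U_{\le R}\le\ell^{-2}R^{2-\beta}S .
\end{equation}

\textit{Case 1: $\ell\le\ell_0$, where $\ell_0=\ell_0(\epsilon)<1$ is small.} Let $R=\ell^{1+\kappa}$ and $R'=\ell^{1-\kappa}$. Among the atoms with $t<r_j\le2t$, where $t<1$, the heaviest contributes at most $t^{-\alpha}$ to $U$. By \eqref{sparse}, the others contribute at most $(4t)^st^{1-N}\le Ct^{-\alpha}$. Hence the atoms with $r_j>R'$ contribute at most $C(R')^{-\alpha}=C\ell^{\alpha\kappa}U$.

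Let $y_i$ be a heaviest atom with $R<r_i\le R'$, and read $U_i=0$ if there is none. The other atoms in this range contribute at most $(2R')^sR^{1-N}=2^s\ell^{\alpha\kappa}U$, by the choice of $\kappa$. Therefore
\begin{equation}\label{three}
U\le U_{\le R}+U_i+C\ell^{\alpha\kappa}U,
\end{equation}
and the last term is at most $U/3$ if $\ell_0$ is small. If $U_{\le R}\ge U/3$, then $I\le U^p\le3\ell^{\kappa'}S$ by \eqref{near}. Otherwise $U_i\ge U/3$. This forces $r_i\le C\ell$, and so $S\ge S_i\ge c\ell^{\beta}U^p$. Then \eqref{near} and \eqref{three} give
\[
I\le U^{p-1}(U-U_i)\le\big(\ell^{\kappa'}+C\ell^{\alpha\kappa-\beta}\big)S .
\]
In both situations $I\le\epsilon S$ once $\ell_0$ is small.

\textit{Case 2: $\ell>\ell_0$.} Choose $R>0$ with $2\ell_0^{-2}R^{2-\beta}=\epsilon$. If $U_{\le R}\ge U/2$, we conclude by \eqref{near}. Otherwise $U\le2\lambda\mu(\pO)R^{1-N}$. Since $U\le S$, we get $I\le U^{p-1}S\le\epsilon S$ for small $\lambda$.
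\end{proof}

If $0\le v_j\le CU_j$ and $U_i=\max_jU_j$ at the point considered, the lemma yields
\begin{equation}\label{inter}
0\le\Big(\sum_jv_j\Big)^p-\sum_jv_j^p\le\Big(\sum_jv_j\Big)^p-v_i^p\le pC^pI\le pC^p\epsilon S .
\end{equation}

Next we estimate potentials centred at $y_j$. Fix $q>N$. For dyadic $R$, let $[f]_R$ be $R^{-N/q}$ times the $L^q$ norm of $f$ on $\{x\in\Omega:R/2<r_j\le R\}$. For $b\in\{0,\beta\}$, define
\[
\|f\|_{j,b}=\sup_R\frac{R^{\alpha+2}[f]_R}{\min\{(R/\rho_j)^b,(\rho_j/R)^{p\gamma}\}},\qquad
W_{j,b}=r_j^{-\alpha}\min\{(r_j/\rho_j)^b,(\rho_j/r_j)^\gamma\}.
\]
Note that $W_j:=W_{j,\beta}\le W_{j,0}=U_j$ and $\|U_j^p\|_{j,0}\le C$.

\begin{lemma}\label{lempot}
For $b\in\{0,\beta\}$,
\begin{align*}
G[|f|]&\le C\|f\|_{j,b}\frac d{r_j}W_{j,b},&\int_\Omega d|f|\,dx&\le Cm_j\|f\|_{j,b},\\
G[S_j]&\le C\frac d{r_j}W_j,&\int_\Omega d\,S_j\,dx&\le Cm_j .
\end{align*}
\end{lemma}

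\begin{proof}
Put $c_R=R^{N+1}[f]_R$. On annuli with $R\ge r_j/2$ we use the first upper bound in \eqref{green} and H\"older's inequality, and on the other annuli the second upper bound. This gives
\[
G[|f|]\le Cd\sum_R\frac{c_R}{(R+r_j)^N},\qquad\text{while}\qquad\int_\Omega d|f|\,dx\le C\sum_Rc_R .
\]
If $\|f\|_{j,b}\le1$, then $c_R\le R^\gamma\min\{(R/\rho_j)^b,(\rho_j/R)^{p\gamma}\}$. If $f=S_j$, then $c_R\le CR^\beta\min\{R,\rho_j\}^\gamma$, and we take $b=\beta$. In both cases
\[
\sum_Rc_R\le C\rho_j^\gamma,\qquad c_R\le C\rho_j^{-b}R^{\gamma+b}.
\]
The first inequality proves the integral bounds, and the pointwise bounds for $r_j\ge\rho_j$. The second proves the pointwise bounds for $r_j\le\rho_j$, since $0<\gamma+b<N$.
\end{proof}

\subsection{The degree of the half-space problem}

Let $\hs$ be the upper hemisphere and $\mathcal C=\R\times\hs$. Set
\[
\mathcal L=\partial_{tt}+(2\alpha+2-N)\partial_t+\Delta_{\mathbb S^{N-1}}-\alpha(N-2-\alpha).
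\]
For any constant $t_0$, the function $B(\xi)=|\xi|^{-\alpha}\phi(t_0-\log|\xi|,\xi/|\xi|)$ satisfies $|\xi|^{\alpha+2}\Delta B=\mathcal L\phi$. The equation $\mathcal L\phi+\phi^p=0$ has a unique positive solution $\phi_p$ that is independent of $t$ and vanishes on $\partial\hs$ \cite{BPV}.

Let $\chi(t)$ be a smooth cut-off, equal to $0$ for $t\le-1$ and to $1$ for $t\ge1$. Let $Y_\delta$ be $L^q(\mathcal C)$ with the norm $\|e^{\delta|t|}g\|_{L^q}$. Let $X_\delta$ consist of the functions with zero lateral trace whose derivatives of order at most two lie in $Y_\delta$. For $w\in X_\delta$ and $\phi=\chi\phi_p+w$, define
\[
F(w)=\Big(\mathcal L\phi+\phi_+^p,\ \int_{\hs}\big(\phi(0,z)+\tfrac1N\phi_t(0,z)-\tfrac12\phi_p(z)\big)z_N\,dz\Big).
\]

\begin{theorem}[{\cite[Proposition 3.2 and its proof]{SZ}}]\label{thmdeg}
Let $N\ge2$ and $p\in(p_c,p_s)$. For all small $\delta>0$, $F:X_\delta\to Y_\delta\times\R$ is a $C^1$ Fredholm map of index zero, its zero set is compact, and its local mod-$2$ degree at this set equals $1$.
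\end{theorem}

The meaning of the degree is recalled in Appendix~\ref{appA}. We fix such a $\delta$ with $\delta<\beta$, and take the ball $\cW\subset X_\delta$ and the number $\theta>0$ that Lemma~\ref{lempersist} associates with $F$. By Sobolev's embedding,
\begin{equation}\label{wdecay}
|w|+|\nabla w|\le Ce^{-\delta|t|}\qquad(w\in\cW).
\end{equation}

\subsection{An inner-outer system with uniform constants}

Flatten $\pO$ near $y_j$ by writing it as a graph over its tangent plane. This gives coordinates $\xi$ on a half-ball of radius independent of $j$, in which
\[
\tfrac12|\xi|\le r_j\le2|\xi|,\qquad d\asymp\xi_N,\qquad \Delta_x-\Delta_\xi=O(|\xi|)\nabla^2_\xi+O(1)\nabla_\xi .
\]
Let $L\ge e$ be large and $\tau\in(0,1]$; both are fixed below, and the constants $C$ and $C_0$ do not depend on them. Given $L$, we take $\lambda$ so small that Lemma~\ref{leminter} holds with $\epsilon=L^{-\delta}$, that $\rho_j\le L^{-\delta}$, and that the $j$th chart contains $\{|\xi|\le2\rho_j,\ \xi_N>0\}$, for all $j$.

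The unknowns are $\bw=(w_j)\in\cW^k$ and
\[
\bh=(h_j)\in\cK:=\{\bh\in L^1(\Omega)^k:|h_j|\le\tau W_j\text{ for all }j\}.
\]
In the $j$th chart, let $\eta_j=\eta(|\xi|/\rho_j)$, where $0\le\eta\le1$ is smooth, $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Set
\[
t=\log\frac{\rho_j}{L|\xi|},\qquad\phi_j=\chi\phi_p+w_j,\qquad B_j=|\xi|^{-\alpha}\phi_j\Big(t,\frac\xi{|\xi|}\Big),\qquad v_j=\eta_jB_j+h_j .
\]
Products with $\eta_j$ are extended by zero to $\Omega$. We introduce three errors:
\begin{gather*}
\mathcal E_j=\Delta_x(\eta_jB_j)-\eta_j\Delta_\xi B_j,\qquad \mathcal N_j=(v_j)_+^p-\eta_j(B_j+h_j)_+^p,\\
\mathcal I_j=\frac{S_j}S\Big[\Big(\sum_i(v_i)_+\Big)^p-\sum_i(v_i)_+^p\Big].
\end{gather*}
Only $\mathcal I_j$ couples different points: it is the share of the total interaction assigned to $y_j$. Define
\[
T_j=G[\mathcal E_j+\mathcal N_j+\mathcal I_j],\qquad g_j=\mathbf 1_{\{t>-\log2L\}}\big[(\phi_j)_+^p-(\phi_j+H_j)_+^p\big],
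\]
where $H_j$ is $|\xi|^\alpha T_j$ written in cylindrical variables. The system to be solved is
\begin{equation}\label{system}
F(w_j)=(g_j(\bw,\bh),0),\qquad h_j=T_j(\bw,\bh),\qquad j=1,\dots,k .
\end{equation}

\begin{proposition}\label{propsystem}
One can fix $L$ and $\tau$ so that, for all small $\lambda$ and all $k$, system \eqref{system} has a solution in $\cW^k\times\cK$. It satisfies $|v_j|\le C(d/r_j)U_j$.
\end{proposition}

\begin{proof}
\textit{Step 1: the outer equation.} The functions $\phi_j$ are bounded in $W^{2,q}$ on unit slabs and have zero lateral trace. Hence
\begin{equation}\label{Bbound}
|\eta_jB_j|\le C\frac d{r_j}U_j,\qquad[\nabla^i(\eta_jB_j)]_R\le CR^{-\alpha-i}\mathbf 1_{\{R<8\rho_j\}}\quad(i=1,2).
\end{equation}
In particular $\|(\Delta_x-\Delta_\xi)(\eta_jB_j)\|_{j,\beta}\le C\rho_j$. Where $\rho_j\le|\xi|\le2\rho_j$ we have $t\le-\log L$, and \eqref{wdecay} gives $|B_j|+\rho_j|\nabla B_j|\le CL^{-\delta}\rho_j^{-\alpha}$. This controls the commutator of $\Delta_\xi$ and $\eta_j$, so that $\|\mathcal E_j\|_{j,\beta}\le CL^{-\delta}$.

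The term $\mathcal N_j$ vanishes for $|\xi|\le\rho_j$ and is bounded by $C(L^{-\delta}+\tau)^pU_j^p$ elsewhere. Thus $\|\mathcal N_j\|_{j,\beta}\le C(L^{-\delta}+\tau)^p$. Since $|v_i|\le CU_i$, \eqref{inter} gives $0\le\mathcal I_j\le CL^{-\delta}S_j$. By Lemma~\ref{lempot},
\begin{equation}\label{Tbound}
|T_j|\le C_0(L^{-\delta}+\tau^p)\frac d{r_j}W_j .
\end{equation}
Take $\tau=2C_0L^{-\delta}$, with $L$ so large that $\tau^p\le L^{-\delta}$. As $d\le r_j$, the map $T=(T_j)$ takes values in $\cK$.

\textit{Step 2: the inner equation.} For $t>-\log2L$, \eqref{Tbound} gives
\[
|H_j|\le CL^{-\delta}(e^{-t}/L)^\beta=Ce^{\delta t}(e^{-t}/L)^{\beta+\delta}.
\]
Also $|\phi_j|\le C\min\{1,e^{\delta t}\}$ and $|g_j|\le p(|\phi_j|+|H_j|)^{p-1}|H_j|$. Therefore
\begin{equation}\label{gbound}
e^{\delta|t|}|g_j|\le
\begin{cases}
CL^{-\delta}e^{-(\beta-\delta)t},&t\ge0,\\
Ce^{-(p-1)\delta|t|}\min\{1,e^{|t|}/L\}^{\beta+\delta},&t<0 .
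\end{cases}
\end{equation}
The right side tends to zero in $L^q(\mathcal C)$ as $L\to\infty$. We fix $L$ so that $\|g_j\|_{Y_\delta}\le\theta$.

\textit{Step 3: continuity and compactness.} By Lemma~\ref{lempot}, $\mathcal E_j$ is a continuous affine function of $w_j$ with values in $L^1(d\,dx)$. The terms $\mathcal N_j$ and $\mathcal I_j$ are continuous into the same space, by dominated convergence along subsequences on which $\bh$ converges almost everywhere. So $T$ is continuous.

The three errors are bounded in $L^q_{\rm loc}(\Omega)$. Hence the range of $T_j$ is precompact for locally uniform convergence, and then in $L^1(\Omega)$ by \eqref{Tbound}. The ball $\cW$ is also precompact for locally uniform convergence. Together with the majorant \eqref{gbound}, this shows that $g_j$ is continuous into $Y_\delta$ and has precompact range. Lemma~\ref{lempersist} now provides a solution. The bound for $v_j$ follows from \eqref{Bbound} and \eqref{Tbound}.
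\end{proof}

\subsection{Proof of Proposition \ref{propglue}}

\begin{proof}
Take the solution of \eqref{system} just found.

\textit{The equation.} By \eqref{Bbound} and Lemma~\ref{lempot} with $b=0$, the harmonic function $\eta_jB_j+G[\Delta_x(\eta_jB_j)]$ is bounded in absolute value by $Cd\,r_j^{-\alpha-1}\le Cr_j^\gamma P(\cdot,y_j)$. The maximum principle in $\Omega\setminus B(y_j,r)$, with $r\to0$, shows that it vanishes. The inner equation says that $-\Delta_\xi B_j=(B_j+h_j)_+^p$ for $|\xi|<2\rho_j$. Adding $h_j=T_j$, we find
\[
v_j=G\big[-\eta_j\Delta_\xi B_j+\mathcal N_j+\mathcal I_j\big]=G\big[(v_j)_+^p+\mathcal I_j\big]\ge0 .
\]
Consequently $u_k=\sum_{j\le k}v_j$ satisfies $u_k=G[u_k^p]$.

\textit{The lower bound.} For $t\ge1$ we have $|\xi|^\alpha v_j=\phi_p+w_j+H_j=\phi_p+O(e^{-\delta t})$. So there are $c,c_1\in(0,1)$ such that $v_j\ge c|\xi|^{-\alpha}$ whenever $|\xi|\le c_1\rho_j$ and $\xi_N\ge|\xi|/2$. Given $x\in\Omega$, let $r=c_1\min\{r_j(x),\rho_j\}$. In $v_j\ge G[v_j^p]$, integrate only over the part of this cone where $r/2\le|\xi|\le r$. By \eqref{green},
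\[
v_j(x)\ge c\,d(x)\,r_j^{-N}r^{N+1-\alpha p}=c\,d(x)\,r_j^{-N}r^\gamma\ge c\,\frac{d}{r_j}U_j .
\]
Thus $u_k$ satisfies \eqref{twosided} with the sum restricted to $j\le k$. This finishes the proof if $\mu$ has finitely many atoms.

\textit{The limit $k\to\infty$.} By \eqref{inter} with $v_j=U_j$, and Lemma~\ref{lempot},
\[
\int_\Omega d\,U^p\,dx\le C\sum_j\int_\Omega d\,(U_j^p+S_j)\,dx\le C\lambda\mu(\pO).
\]
Hence $U_\infty=\sum_{j\ge1}U_j$ satisfies $dU_\infty^p\in L^1(\Omega)$. Since $U_j\le m_jr_j^{1-N}$, it is also integrable and locally bounded in $\Omega$. As $u_k\le CU_\infty$, a subsequence converges in $C^2_{\rm loc}(\Omega)$. The limit satisfies \eqref{twosided}, and it is a very weak solution by dominated convergence.
\end{proof}

\section{The case of thick sets}\label{secthick}

In this section $p\ge p_c$ is arbitrary and $K$ is $\gamma$-thick. We keep the functions $f_Q$ and the masses $m_Q$ of Lemma~\ref{lemmass}. For each cell, Definition~\ref{defthick} provides a compact set $A_Q\subset K\cap\overline B(y_Q,R_Q)$ and a probability measure $\nu_Q$ on it.

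\begin{proposition}\label{propthick}
For every small $\lambda>0$, problem \eqref{main} has a very weak solution with
\begin{equation}\label{thickbounds}
c\lambda\,d(x)\sum_{R_Q\le d(x)}\frac{m_Q}{|x-y_Q|^N}\le u(x)\le C\lambda\dist(x,K)^{1-N},
\end{equation}
where $c,C>0$ do not depend on $\lambda$.
\end{proposition}

\subsection{Poisson kernels for small Hardy potentials}

Let $V\in C_c(\Omega)$ with $0\le V\le\epsilon d^{-2}$. By \eqref{hardy}, for small $\epsilon$ the operator $h\mapsto G[Vh]$ has norm at most $1/2$ with respect to $\sup|h|/d^{1/2}$. For $y\in\pO$, the function $VP(\cdot,y)$ is bounded, so the Neumann series defines a positive solution of
\[
k_y=P(\cdot,y)+G[Vk_y],\qquad k_y-P(\cdot,y)=O(d^{1/2}).
\]
It depends continuously on $(y,V)$, locally uniformly in $\Omega$, as long as the supports of the potentials stay in a fixed compact set. Put
\[
M_y(t)=1+\int_{\Omega\cap B(y,t)}d\,Vk_y\,dx,\qquad a(y,t)=t^{\frac12-N}\int_{\Omega\cap B(y,t)}d^{3/2}V\,dx .
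\]
Then $M_y$ is constant for $t\ge1$, and $a\le C\epsilon$ by \eqref{hardy}. The next estimates are of the type known from Ancona's theory \cite{An}; for small $\epsilon$ they have a direct proof.

\begin{lemma}\label{lemkernel}
For small $\epsilon$, with $r=|x-y|$ and constants depending only on $\Omega$,
\begin{gather}
c\,d(x)\,r^{-N}M_y(r)\le k_y(x)\le Cd(x)^{\frac12}r^{\frac12-N}M_y(r),\label{kernel}\\
M_y(2t)\le\big(1+Ca(y,2t)\big)M_y(t).\label{growth}
\end{gather}
\end{lemma}

\begin{proof}
The lower bound follows from \eqref{green} by integrating over $B(y,r)$. Write $M=M_y$ and $M^*(t)=\sup_{n\ge0}2^{-n}M(2^nt)$. This function is nondecreasing, and
\begin{equation}\label{Mstar}
M^*(t)=\max\{M(t),\tfrac12M^*(2t)\}.
\end{equation}
Let $w=d^{1/2}r^{1/2-N}M^*(r)$ and $\Lambda=\sup k_y/w<\infty$. We split the integral $G[Vk_y](x)$ and use \eqref{green} and \eqref{hardy}:
\begin{itemize}
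\item the region $|z-y|<r/2$, together with $P(x,y)$, contributes at most $Cd\,r^{-N}M(r)\le Cw$;
\item the region $r/2\le|z-y|\le2r$ contributes at most $C\epsilon\Lambda r^{1/2-N}M^*(r)G[d^{-3/2}]\le C\epsilon\Lambda w$;
\item the region $2^nr<|z-y|\le2^{n+1}r$, $n\ge1$, contributes at most $C\epsilon\Lambda d\,(2^nr)^{-N}M^*(2^{n+1}r)\le C\epsilon\Lambda2^{n(1-N)}w$.
\end{itemize}
Hence $\Lambda\le C+C\epsilon\Lambda$, and $\Lambda\le C$ for small $\epsilon$. Inserting $k_y\le Cw$ in the definition of $M$ gives
\[
M(2t)-M(t)\le Ca(y,2t)M^*(t).
\]
It remains to see that $M^*=M$. This is clear for $t\ge1$. If $M^*(2t)=M(2t)$, the last inequality gives $M(2t)-M(t)\le C\epsilon M(2t)\le\frac12M(2t)$, so $M^*(t)=M(t)$ by \eqref{Mstar}. We conclude by induction.
\end{proof}

Define $\Theta(z)=\exp\big(C_1\sum_{n\ge-2}a(z,2^{-n})\big)$ for $z\in\pO$. If $y\in A_Q$, $|z-y_Q|<3R_Q$ and $R\ge2R_Q$, then $a(y,R)\le4^Na(z,4R)$. By \eqref{growth}, for a suitable $C_1=C_1(\Omega)$,
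\begin{equation}\label{amplify}
\frac{M_y(1)}{M_y(R_Q)}\le\Theta(z)\qquad\text{for }y\in A_Q,\ z\in\pO\cap B(y_Q,3R_Q).
\end{equation}

\begin{lemma}\label{lemtheta}
Let $\kappa=\min\{\frac12,\frac\alpha4\}$ and $1\le q<\infty$. If $\epsilon\le\epsilon_0(\Omega,p,q)$ and $\int_\Omega d^{1-\kappa}V\,dx\le1$, then $\|\Theta\|_{L^q(\pO)}\le C(\Omega,p,q)$.
\end{lemma}

\begin{proof}
By Fubini's theorem,
\[
\int_{\pO}a(z,R)\,d\sigma(z)\le CR^{-1/2}\int_{\{d<R\}}d^{3/2}V\,dx\le CR^\kappa .
\]
So the sets $\Gamma_n=\{z:a(z,2^{-n})>2^{-n\kappa/2}\}$, $n\ge0$, have measure at most $C2^{-n\kappa/2}$, and almost every $z$ lies in finitely many of them. If $z$ lies in none, then $\Theta(z)\le C$. If $\Gamma_n$ is the last one containing $z$, then $\Theta(z)\le Ce^{C\epsilon n}$. Hence
\[
\int_{\pO}\Theta^q\,d\sigma\le C^q\Big(1+\sum_ne^{Cq\epsilon n}2^{-n\kappa/2}\Big),
\]
which is bounded for small $\epsilon$.
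\end{proof}

\subsection{Proof of Proposition \ref{propthick}}

\begin{proof}
Fix $s\in(\gamma,N-1)$ and $q=2(N-1)/(N-1-s)>2$. Then fix $\epsilon$ as in the two lemmas. Let $\chi_n\in C_c(\Omega)$, with $0\le\chi_n\le1$ and $\chi_n=1$ on $\{d\ge1/n\}$. Consider the closed convex set
\[
\mathcal V_n=\Big\{V\in C(\overline\Omega):0\le V\le\epsilon\chi_nd^{-2},\ \int_\Omega d^{1-\kappa}V\,dx\le1\Big\}.
\]
For $V\in\mathcal V_n$, define
\[
u_Q^V=m_Q\int\frac{k_y}{M_y(R_Q)}\,d\nu_Q(y),\qquad u^V=\sum_Qu_Q^V,
\]
so that $-\Delta u_Q^V=Vu_Q^V$. The constants below do not depend on $n$ or $V$.

\textit{Step 1: uniform bounds.} If $R_Q\le d(x)$ and $y\in A_Q$, then $R_Q\le|x-y|\le2|x-y_Q|$. Hence \eqref{kernel} gives
\begin{equation}\label{uQlower}
u_Q^V(x)\ge c\,m_Q\,d(x)|x-y_Q|^{-N}\qquad\text{if }R_Q\le d(x).
\end{equation}
Let $\tilde m_Q=\int f_Q\Theta\,d\sigma$. By \eqref{kernel} and \eqref{amplify},
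\begin{equation}\label{uQupper}
u_Q^V(x)\le C\tilde m_Q\,d(x)^{\frac12}\int|x-y|^{\frac12-N}d\nu_Q(y).
\end{equation}
By Lemma~\ref{lemtheta}, $\sum_{R_Q\le R}\tilde m_Q\le C\|\sum_{R_Q\le R}f_Q\|_{L^2}\to0$ as $R\to0$. So the series $u^V$ converges locally uniformly in $\Omega$, uniformly in $n$ and $V$.

Since $\|f\Theta\|_{L^{q/2}}\le C$, the integral of $f\Theta$ over any ball of radius $t$ is at most $Ct^s$. In particular, the measure $\tilde\nu=\sum_Q\tilde m_Q\nu_Q$ on $K$ has bounded mass. Let $t\le1$, and consider the cells for which $A_Q$ meets a given ball $B(x,t)$. Those with $R_Q\le t$ have total weight $\sum\tilde m_Q\le Ct^s$, and those with $R_Q=R>t$ have total weight at most $CR^s$. Thus
\[
\tilde\nu(B(x,t))\le Ct^s+C\sum_{R>t}(t/R)^\gamma R^s\le Ct^\gamma .
\]
By \eqref{uQupper}, $u^V(x)\le C\int|x-y|^{1-N}d\tilde\nu(y)$. Summing over dyadic annuli and using \eqref{hardy}, we obtain
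\begin{equation}\label{uV}
u^V\le Cd^{-\alpha},\qquad u^V\le C\dist(\cdot,K)^{1-N},\qquad\int_\Omega d^{\kappa-1}u^V\,dx\le C .
\end{equation}
Distinguishing whether or not $u^V\le d^{-\alpha/2}$, the first bound yields $(u^V)^{p-1}\le d^{-1}+Cd^{\alpha/2-2}u^V$. Since $2\kappa\le\alpha/2$,
\begin{equation}\label{invariance}
(u^V)^{p-1}\le Cd^{-2},\qquad\int_\Omega d^{1-\kappa}(u^V)^{p-1}dx\le\int_\Omega\big(d^{-\kappa}+Cd^{\kappa-1}u^V\big)dx\le C .
\end{equation}

\textit{Step 2: a fixed point for the potential.} By \eqref{invariance}, the map $V\mapsto\chi_n(\lambda u^V)^{p-1}$ sends $\mathcal V_n$ into itself for all $\lambda\le\lambda_0$, with $\lambda_0$ independent of $n$. It is continuous, and it is compact by interior estimates. Schauder's theorem gives a fixed point $V_n$.

Along a diagonal subsequence, $u_Q^{V_n}\to u_Q$ for all $Q$ and $\lambda u^{V_n}\to u=\lambda\sum_Qu_Q$, locally uniformly in $\Omega$. We have $-\Delta u_Q=u^{p-1}u_Q$ and $-\Delta u=u^p$. The bounds \eqref{thickbounds} follow from \eqref{uQlower} and \eqref{uV}. In particular $u\not\equiv0$, so $u$ is positive and superharmonic, and $du^p\in L^1(\Omega)$.

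\textit{Step 3: the boundary trace vanishes.} Fix $Q$ and write $u_Q=G[u^{p-1}u_Q]+P[\omega]$. By \eqref{uQupper}, $u_Q$ vanishes continuously on $\pO\setminus A_Q$, so $\omega$ is supported in $A_Q$. Moreover $\lambda P[\omega]\le u$. We show that $\omega=0$ by the classical covering argument which compares Hausdorff measure and capacity.

Let $t_0>0$ be small. Since $\mathcal H^\gamma(A_Q)<\infty$, Vitali's lemma gives finitely many disjoint balls $B(z_i,t_i)$, with $z_i\in A_Q$, $t_i<t_0$ and $\sum t_i^\gamma\le C_Q$, whose triples cover $A_Q$. Here $C_Q$ does not depend on $t_0$. Put $\omega_i=\omega(B(z_i,3t_i))$. On the part of $\Omega\cap B(z_i,t_i)$ where $d\ge t_i/2$ we have $P[\omega]\ge c\,\omega_it_i^{1-N}$. As $N+1-p(N-1)=-\gamma(p-1)$,
\[
\sum_i\omega_i^pt_i^{-\gamma(p-1)}\le C\lambda^{-p}\int_{\{d<t_0\}}d\,u^p\,dx .
\]
By H\"older's inequality,
\[
\omega(A_Q)^p\le\Big(\sum_i\omega_i\Big)^p\le C\,C_Q^{p-1}\lambda^{-p}\int_{\{d<t_0\}}d\,u^p\,dx\to0\quad\text{as }t_0\to0 .
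\]
Thus $u_Q=G[u^{p-1}u_Q]$ for every $Q$. Summing over $Q$ gives $u=G[u^p]$.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}

\begin{proof}
Lemma~\ref{lemnec} shows that (a) implies (b). Assume (b). Adding a countable set to $E$ preserves (b), so we may suppose that $E$ is dense in $K$. Take $m_Q$ and $\mu$ from Lemma~\ref{lemmass}.

If $p_c<p<p_s$, let $u$ be given by Proposition~\ref{propglue}. If $p=p_c$ or $p\ge p_s$, then $K$ is $\gamma$-thick, and we let $u$ be given by Proposition~\ref{propthick}. In both cases
\begin{equation}\label{final}
0<u\le C\lambda\dist(\cdot,K)^{1-N},
\end{equation}
so $\Sing(u)\subset K$.

Let $x\to y\in E$ within a nontangential cone, and put $t=d(x)$. Then $|x-y|\le Ct$, and every boundary point in $\overline B(y,t)$ is at distance comparable to $t$ from $x$. In the second case, \eqref{thickbounds} gives $u(x)\ge c\lambda D(y,t)$. In the first case, \eqref{twosided} gives
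\[
u(x)\ge c\sum_{|y_j-y|\le t}\min\{t^{-\alpha},\lambda\mu_jt^{1-N}\}\ge c\min\{t^{-\alpha},\lambda D(y,t)\}.
\]
By \eqref{density}, $u(x)\to+\infty$. Hence $E\subset\NT(u)\subset\Sing(u)$. Since $\Sing(u)$ is closed, it equals $K$. Letting $\lambda\to0$ in \eqref{final} shows that infinitely many of these solutions are distinct.
\end{proof}

Parts (i) and (ii) of Corollary~\ref{cor} follow by taking $E=K$; for (ii), note that $k\ge\gamma$ means $p\le\frac{N-k+1}{N-k-1}$. Part (iii) follows by taking $K=\pO$ and $E=\emptyset$.

\appendix

\section{Persistence uniformly in the number of factors}\label{appA}

Let $F:X\to Y$ be a $C^1$ Fredholm map of index zero between real Banach spaces, with compact zero set $Z$. There is a finite-dimensional subspace $Y_0\subset Y$ such that $\operatorname{Ran}DF+Y_0=Y$ on an open neighborhood $O$ of $Z$. Then $M=O\cap F^{-1}(Y_0)$ is a $C^1$ manifold of dimension $\dim Y_0$. Let $D$ be a relatively compact open neighborhood of $Z$ in $M$. The local mod-$2$ degree of $F$ at $Z$, as used in \cite{SZ}, is the mod-$2$ Brouwer degree of $F:\overline D\to Y_0$ at $0$.

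The next lemma starts from the reduction in \cite[Lemma 3.3]{SZ}. Its point is that $\cW$ and $\theta$ do not depend on $k$.

\begin{lemma}\label{lempersist}
If this degree is $1$, there are a closed ball $\cW\subset X$ and $\theta>0$ with the following property. Let $k\ge1$ and let $\cK$ be a nonempty closed convex subset of a Banach space. Let $T:\cW^k\times\cK\to\cK$ and $g_j:\cW^k\times\cK\to Y$ be continuous maps with precompact ranges, and assume $\|g_j\|\le\theta$ for $j=1,\dots,k$. Then there is $(\bw,h)\in\cW^k\times\cK$ with $h=T(\bw,h)$ and $F(w_j)=g_j(\bw,h)$ for all $j$.
\end{lemma}

\begin{proof}
Let $\cW$ be a closed ball containing $\overline D$ in its interior, and choose $b>0$ with $\|F\|\ge2b$ on $\partial D$. Let $\pi:Y\to Y/Y_0$ be the quotient map. A partition of unity gives right inverses $A_a$ of $\pi DF(a)$ that depend continuously on $a\in\overline D$. The equation $\pi F(a+A_a\zeta)=\pi g$ can be written as
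\[
\zeta=\pi g-\big[\pi F(a+A_a\zeta)-\zeta\big].
\]
The bracket vanishes at $\zeta=0$. By compactness of $\overline D$, it is $\frac12$-Lipschitz in $\zeta$ on a ball independent of $a$. So for $g$ in a small closed ball $B_\theta\subset Y$ there is a continuous solution $\zeta(a,g)$ with $\|\zeta\|\le2\|g\|$. Put
\[
w(a,g)=a+A_a\zeta(a,g),\qquad e(a,g)=F(w(a,g))-g\in Y_0 .
\]
We fix $\theta$ so small that $w(a,g)\in\cW$ and $\|e(a,g)-F(a)\|\le b$ on $\overline D\times B_\theta$.

For $\boldsymbol a\in\overline D^k$ and $z=(z_1,\dots,z_k,h)\in\mathcal Z:=B_\theta^k\times\cK$, let $\Psi(\boldsymbol a,z)\in\mathcal Z$ be the value of $(g_1,\dots,g_k,T)$ at $\big((w(a_j,z_j))_j,h\big)$. It suffices to solve
\begin{equation}\label{reduced}
e(a_j,z_j)=0\quad(j=1,\dots,k),\qquad z=\Psi(\boldsymbol a,z).
\end{equation}
Schauder projections give continuous maps $\Psi_n$, within $1/n$ of $\Psi$, with values in finite-dimensional compact convex sets $\mathcal Z_n\subset\mathcal Z$. In the linear span of $\mathcal Z_n$, let $\varrho$ be a retraction onto $\mathcal Z_n$, and let $\mathcal B\supset\mathcal Z_n$ be an open ball centred at $0$. Consider on $\overline D^k\times\overline{\mathcal B}$ the homotopy
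\[
\Big(\big((1-t)F(a_j)+t\,e(a_j,(\varrho z)_j)\big)_{j\le k},\ z-t\Psi_n(\boldsymbol a,\varrho z)\Big),\qquad0\le t\le1 .
\]
Its $j$th component has norm at least $b$ when $a_j\in\partial D$, and its last component is nonzero when $z\in\partial\mathcal B$. At $t=0$ it is a product of maps of mod-$2$ degree one. Hence it has a zero $(\boldsymbol a^n,z^n)$ at $t=1$, and $z^n\in\mathcal Z_n$. This zero solves \eqref{reduced} with $\Psi_n$ in place of $\Psi$. Since $\overline D$ is compact and $\Psi$ has precompact range, a subsequence converges to a solution of \eqref{reduced}.
\end{proof}

\section{Optimality of the Sobolev exponent}\label{appB}

Liouville theorems that allow one boundary singularity were obtained for supercritical problems by Dai and Qin \cite[Theorem 1.19]{DQ}. We claim no novelty for the following statement and include a short proof that also covers $p=p_s$.

\begin{proposition}
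Let $N\ge3$, $p\ge p_s$, and let $\Omega$ be convex with $0\in\pO$. Then \eqref{main} has no very weak solution with $\Sing(u)\subset\{0\}$.
\end{proposition}

\begin{proof}
Suppose that $u$ is such a solution. By convexity, $u_R(x)=(R/|x|)^{N-2}u(R^2x/|x|^2)$ is defined on $\Sigma_R=\Omega\setminus\overline B(0,R)$. It satisfies
\[
-\Delta u_R=(|x|/R)^{p(N-2)-N-2}u_R^p\ge u_R^p\ \text{ in }\Sigma_R,\qquad u_R\ge u\ \text{ on }\partial\Sigma_R .
\]
The maximum principle on sets of small measure \cite{BN} gives $u_R\ge u$ in $\Sigma_R$ for $R$ close to $\sup_\Omega|x|$. Whenever this inequality holds, $u_R-u$ is superharmonic, and it is positive where a ray from $0$ through $\Sigma_R$ leaves $\Omega$. So it is positive in each component of $\Sigma_R$. The same maximum principle, applied outside a large compact subset, then allows us to decrease $R$. Thus $u_R\ge u$ for all $R>0$, which means that $|x|^{(N-2)/2}u$ is nonincreasing along rays.

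Hence $w=-x\cdot\nabla u-\frac{N-2}2u$ is nonnegative and not identically zero, and
\[
-\Delta w-pu^{p-1}w=\big(\tfrac12(N-2)(p-1)-2\big)u^p\ge0 .
\]
So $w>0$, and the quadratic form of $-\Delta-pu^{p-1}$ is nonnegative. As in \cite{Fa}, we test it with $u\eta^m$, where $m=\frac{p+1}{p-1}$ and $\eta\ge0$ is a Lipschitz function vanishing near $0$. This gives $(p-1)\int u^{p+1}\eta^{2m}\le\int u^2|\nabla\eta^m|^2$, and by H\"older's inequality
\[
\int_\Omega u^{p+1}\eta^{2m}\,dx\le C\int_\Omega|\nabla\eta|^{2m}\,dx .
\]
Since $2m\le N$, logarithmic cut-offs $\eta\to1$ make the right side tend to zero. Thus $u\equiv0$, a contradiction.
\end{proof}

\end{document}
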